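\documentclass[preprint,12pt]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\dep}{dep}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calL}{\mathcal{L}}

\begin{document}

\begin{frontmatter}

\title{Euclidean Ramsey sets in doubly exponential dimension}
\author{Claude}
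\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite Euclidean set $P$ is Ramsey if, for every $r$, all $r$-colorings of a space of sufficiently large dimension contain a monochromatic congruent copy of $P$. The Ramsey sets were recently classified, by a proof that gives no bound on the dimension. We prove that dimension $\exp\exp((\log r)^{C})$ suffices for every Ramsey set, where $C=C(P)$, and that the same bound holds for subsets of density $1/r$ of a suitable finite witness. Hence the number of colors needed to avoid a given finite set in $\R^n$ is either bounded or at least $\exp((\log\log n)^{c})$. The main step shows that congruent copies cost only quasipolynomially more than similar copies. The probability of finding a copy behaves like an analytic function of its scale, and one forbidden scale would give a function of this kind too many zeros.
\end{abstract}

\end{frontmatter}

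\section{Introduction}

Erd\H{o}s, Graham, Montgomery, Rothschild, Spencer and Straus \cite{EGMRSS} began the study of finite configurations that cannot be avoided by coloring a high-dimensional Euclidean space. The subject has two basic questions: which configurations are unavoidable, and how large the dimension has to be.

\begin{definition}[Ramsey dimension]
For a finite Euclidean set $P$, let $n(P,r)$ be the least $n$ such that every $r$-coloring of $\R^n$ contains a monochromatic congruent copy of $P$. The set $P$ is \emph{Ramsey} if $n(P,r)$ is finite for every $r$.
\end{definition}

Frankl and R\"odl \cite{FR90} proved that non-degenerate simplices are Ramsey. K\v{r}\'i\v{z} \cite{Kriz} did the same for sets with a transitive solvable group of isometries, such as regular polygons. Witnesses of the same diameter as $P$ were studied by Frankl, Pach, Reiher and R\"odl \cite{FPRR}, and Mao \cite{Mao} built them for all triangles with angles below $135^\circ$, in a dimension given by a hypergraph Ramsey number. P\'alv\"olgyi \cite{Pal} found a spherical set that is not Ramsey, and OpenAI \cite{OAI} then answered the first question by an algebraic criterion.

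Much less is known about the second question. For simplices and their products $n(P,r)=O(\log r)$ \cite{FR90}, and it is open whether this holds for all Ramsey sets; see \cite{KSZ}. K\v{r}\'i\v{z}'s proof repeatedly nests product arguments and Ramsey's theorem, and the proof in \cite{OAI} uses the Hales--Jewett theorem, ultrafilters and compactness. We know of no earlier bound by a tower of fixed height, even for the class of regular polygons. Here we show that two exponentials are always enough.

\begin{theorem}\label{thm:main}
Let $P$ be a Ramsey set. There is a constant $C=C(P)$ such that
\[
   n(P,r)\le \exp\exp\bigl((\log r)^{C}\bigr)\qquad\text{for all }r\ge3 .
\]
Moreover, a space of at most this dimension contains a finite non-empty set $X$ such that every subset of $X$ of size at least $|X|/r$ contains a congruent copy of $P$.
\end{theorem}

The theorem follows from a comparison between congruent and similar copies.

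\begin{definition}[Similarity witness]
A \emph{$(\delta,H)$-similarity witness} for $P$ is a Euclidean set $Y$ of at most $H$ points, with a probability measure, such that every subset of measure at least $\delta$ contains a congruent copy of $\lambda P$ for some $\lambda\in[1,H]$.
\end{definition}

\begin{theorem}\label{thm:transfer}
Let $P$ be a Ramsey set with at least two points, and let $0<\delta\le1$. If $P$ has a $(\delta/2,H)$-similarity witness, then for some $n\le\exp(C(P)\log^2H)$ there is a finite non-empty $X\subset\R^n$ such that every subset of $X$ of density at least $\delta$ contains a congruent copy of $P$.
\end{theorem}

Similarity witnesses exist for every finite set. In Section~\ref{sec:similar} we obtain doubly exponential ones by adapting the proof of Szemer\'edi's theorem due to Leng, Sah and Sawhney \cite{LSSsz}.

The main work is Theorem~\ref{thm:transfer}. A similarity witness supplies a very small copy of $P$, of uncontrolled size, and we must enlarge it to exactly the right size. An algebraic identity from \cite{OAI} and a binary-tree construction give a local change of coordinates that increases the scale and moves each point by an element of a fixed $2$-group. By the Cauchy--Schwarz inequality, the probability of seeing a copy after $j$ such changes is interpolated by an entire function of $j$. This carries a lower bound to a neighborhood of the desired scale. To reach that scale exactly, we turn one forbidden scale into more zeros than the entire function can have.

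\section{Switches}\label{sec:switch}

Throughout, $P=\{a_1,\ldots,a_s\}$ affinely spans $\R^d$ and $s\ge2$. We write $[n]=\{1,\ldots,n\}$. The positive constants $C,c$, and all implied constants, depend only on $P$ and may change from line to line. In Sections \ref{sec:switch}--\ref{sec:exact} the set $P$ is Ramsey.

A matrix $V$ with $d$ columns is \emph{isotropic of scale $t$} if $V^\T V=tI$. In that case every set $VP+b$ is congruent to $\sqrt t\,P$. Scales add when matrices are stacked.

We use the Ramsey property only through the following result. It combines the necessity of the tensor criterion with the finite lattice identity in \cite[Sections 2 and 3]{OAI}.

\begin{lemma}[OpenAI]\label{lem:oai}
There are an additive map $x\mapsto\varphi_x$ from some $\Z^k$ to the affine functions on $\R^d$, and a finitely supported $\nu:\Z^k\to\mathbb Q$, with the following properties. For every $i\in[s]$ and $y\in\R$, the sum of $\nu(x)$ over all $x$ with $\varphi_x(a_i)=y$ is zero. If $Ux$ denotes the gradient of $\varphi_x$, then
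\[
   \sum_x\nu(x)=0,\qquad \sum_x\nu(x)x=0,\qquad \sum_x\nu(x)(Ux)(Ux)^\T=I .
\]
\end{lemma}

Thus the positive and negative parts of $\nu$ give the same values at $a_i$, in a different order. We need the reorderings to lie in a $2$-group.

A \emph{template} over a finite alphabet $\Omega$ is a complete binary tree whose leaves are labeled by variables $z_1,\ldots,z_N$ or by elements of $\Omega$. Substituting $z\in\Omega^N$ in a template $W$ gives an $\Omega$-labeled tree $W(z)$. Call $W$ \emph{symmetric} if all variables occur the same positive number of times, and the isomorphism class of $W(z)$ depends only on the multiset $[z]$ of entries of $z$.

\begin{lemma}[Symmetric templates]\label{lem:tree}
For every $N\ge1$ and every finite alphabet there is a symmetric template in $N$ variables.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Consider lists $S_1,\ldots,S_N$ of templates of equal depth with two properties. First, all variables occur the same positive number of times in the list. Second, the isomorphism class of $S_j(z)$ equals $\cl(z_j,[z])$ for a function $\cl$ that does not depend on $j$. The list $S_j=z_j$ is an example.

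Suppose that $\alpha=\cl(a,\mu)$ and $\beta=\cl(b,\mu)$ differ for two letters $a,b$ of a multiset $\mu$. Let $\gamma_1,\ldots,\gamma_{N-2}$ be the classes belonging to the other letters of $\mu$, with multiplicity. Take a symmetric template $W$ in $N-1$ variables, over the alphabet of all isomorphism classes of labeled trees of the present depth. Let $S_j'$ be the tree whose root has the two subtrees
\[
   W(S_1,\ldots,S_{j-1},S_{j+1},\ldots,S_N),
   \qquad
   W(S_j,\gamma_1,\ldots,\gamma_{N-2}),
\]
where each constant class is replaced by a tree representing it.

All the $S_j$ occur equally often in the new list, and the class of $S'_j(z)$ is determined by $\cl(z_j,[z])$ and $[z]$. So the new list has both properties, and no equality $\cl(a',\mu')=\cl(b',\mu')$ is lost. If $[z]=\mu$ and $z_j\in\{a,b\}$, the two subtrees are isomorphic to $W(\alpha,\gamma_1,\ldots,\gamma_{N-2})$ and $W(\beta,\gamma_1,\ldots,\gamma_{N-2})$ in some order. Hence one new equality is gained.

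After finitely many steps $\cl(a,\mu)$ depends only on $\mu$. Attach $S_1,\ldots,S_N$, and some constant trees of the same depth, to the leaves of a complete binary tree.
\end{proof}

Clear the denominators of $\nu$, and list its negative and positive parts, with multiplicity, as $z^0,z^1\in\Omega^N$, where $\Omega$ is the support of $\nu$. Let $W$ be a symmetric template, and let $M_0,M_1$ be the lists of leaf labels of $W(z^0),W(z^1)$. As signed multisets, $M_1-M_0=\kappa\nu$ for a positive integer $\kappa$.

Let $G$ be the automorphism group of the unlabeled tree. It is a $2$-group. For each $i$, some rearrangement of $z^1$ has the same image as $z^0$ under $x\mapsto\varphi_x(a_i)$. Since $W$ is symmetric, there is $g_i\in G$ with
\begin{equation}\label{eq:gi}
   (\varphi_x(a_i))_{x\in M_1}=g_i\,(\varphi_x(a_i))_{x\in M_0}.
\end{equation}
We fix $\kappa$, $G$ and $g_1,\ldots,g_s$ from now on.

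\begin{definition}[Switch]
A pair $(V,V')$ of matrices of the same size is a \emph{switch} if, after reordering their rows, there are vectors $b,b'$ and an action of $G$ by coordinate permutations such that $V'a_i+b'=g_i(Va_i+b)$ for all $i$.
\end{definition}

The pair $(V,V)$ is a switch, and switches can be stacked. By \eqref{eq:gi}, for any $u\in\R^d$ and $\lambda\in\R$, replacing the rows $u+\lambda Ux$ with $x\in M_0$ by those with $x\in M_1$ is a switch. It adds $\kappa\lambda^2I$ to $V^\T V$.

Arbitrarily large ratios of scales are obtained in \cite{OAI} by smoothing $\nu$. We use a similar smoothing at many scales at once, so that the group stays fixed and few steps are needed.

\begin{lemma}[A short chain]\label{lem:chain}
For every $K\ge2$ there are isotropic matrices $V_0,\ldots,V_J$ with at most $K^C$ rows, where $2\le J\le C\log K$, such that each $(V_l,V_{l+1})$ is a switch and the scales $t_0\le\cdots\le t_J$ satisfy
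\[
   t_{l+1}-t_l\in\kappa\Z,\quad t_J-t_{J-1}=\kappa,\quad
   t_0\ge1,\quad t_{J-1}\ge Kt_0,\quad t_J\le K^C .
\]
\end{lemma}

\begin{proof}
Fix a smooth $\psi\ge0$, supported in $[1/2,2]$, with $\sum_{e\in\Z}\psi(2^{-e}r)=1$ for $r>0$. For a large constant $B$ and $w\in\R^d\setminus\{0\}$, put
\[
   \rho_e(w)=|w|^{-d}\psi\bigl(|w|/(2^eB)\bigr),\qquad \sigma(w)=|w|^{-d-2},
\]
and let $\rho_e(0)=0$. The Laplacian of $\sum_e\rho_e=|w|^{-d}$ is $2d\sigma$. In the following sums only the $O(1)$ values of $e$ with $2^eB\asymp|w|$ contribute. Taylor's theorem and the moments of $\nu$ give
\begin{align}
   \sum_e4^{-e}\sum_x\kappa\nu(x)\rho_e(w-2^eUx)
   &=\bigl(\kappa d+O(1/B)\bigr)\sigma(w)\ge\tfrac12\sigma(w),\label{eq:gain}\\
   \sum_e4^{-e}\sum_{x\in M_0}\rho_e(w-2^eUx)&\le\sigma(w)/\varepsilon,\label{eq:use}
\end{align}
where $B$ has now been fixed and $\varepsilon>0$ is a constant. Put $\theta=1+\varepsilon/4$.

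The linear map $U:\R^k\to\R^d$ is onto. Let $\pi$ be the orthogonal projection onto its kernel. For an integer $L\ge1$, put $R=2^{4L+4}B$, and for $0\le l\le2L$ let
\[
   \Omega_l=\{x\in\Z^k:\ 2^{l+2}B\le|Ux|\le2^{4L+3-l}B,\ |\pi x|\le(4L-l)R\}.
\]
We work with multisets in $\Z^k$, a point $x$ standing for the row $Ux$. When $\rho_e(Uy)\ne0$, the \emph{$(y,e)$-switch} replaces $y+2^eM_0$ by $y+2^eM_1$. As $B$ is large, every point $x$ involved has $|Ux|$ within a factor $2$ of $|Uy|$. Consequently a switch with $y\in\Omega_{l+1}$ has $e\ge1$ and involves only points of $\Omega_l$, and a switch involving a point of $\Omega_{l+2}$ has $y\in\Omega_{l+1}$.

Choose $Z=2^{O(L)}$ so that $Z\sigma(Ux)$ exceeds a large constant on $\Omega_0$. Start with $\lceil Z\sigma(Ux)\rceil$ copies of each $x\in\Omega_0$. In round $h=0,\ldots,L-1$, apply the $(y,e)$-switch
\[
   \lfloor\varepsilon Z\theta^h4^{-e}\rho_e(Uy)\rfloor
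\]
times, simultaneously for all $y\in\Omega_{2h+1}$ and all $e$.

Suppose that before round $h$ each $x\in\Omega_{2h}$ has at least $Z\theta^h\sigma(Ux)$ copies. By \eqref{eq:use} the switches can be applied to disjoint sets of rows, so the round is a single switch. By \eqref{eq:gain}, each $x\in\Omega_{2h+2}$ gains at least $\frac12\varepsilon Z\theta^h\sigma(Ux)-O(1)$ copies. This proves the same hypothesis for $h+1$.

By comparison with volume, a region $r\le|Ux|\le2r$, $|\pi x|\le R'$ has $\asymp r^d(R')^{k-d}$ lattice points when $r$ and $R'$ are large. The trace of $V^\T V$ is therefore $O(ZL(LR)^{k-d})$ at the start, and at least $cZ\theta^L(LR)^{k-d}$ at the end.

Adjoin the rows $UM_0$, to be switched to $UM_1$ in one last round. Let $t_0\ge1$ be the resulting initial trace, and adjoin $d$ more rows that make the initial Gram matrix equal to $t_0I$. All later matrices are then isotropic, and the scale increases by multiples of $\kappa$. With $J=L+1$ we have $t_{J-1}/t_0\ge c\theta^L/L\ge K$ for some $L=O(\log K)$. The number of rows and their lengths are $2^{O(L)}$.
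\end{proof}

\section{Profiles}\label{sec:profile}

An \emph{invariant system} in $\R^N$ is a random $s$-tuple $(A_1,\ldots,A_s)$ of subsets of $\R^N$ whose law is unchanged by simultaneous translations and coordinate permutations. We only consider events that depend on finitely many points, so the sets need not be measurable. For an $N\times d$ matrix $V$, put
\[
   p(V)=\Pr(Va_i\in A_i\text{ for all }i).
\]
This probability does not change if we reorder the rows or add a common vector to the points $Va_i$. If some coordinates are fixed, at values that may depend on $i$, the sections of the $A_i$ form an invariant system in the other coordinates.

\begin{definition}[Profile]
Given a switch $(V,V')$ and an invariant system, let $\Lambda(j)$ be the value of $p$ on the stack of $j$ copies of $V'$ and $n-j$ copies of $V$. Such a function $\Lambda:\{0,\ldots,n\}\to[0,1]$ is a \emph{profile of length $n$}.
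\end{definition}

By stacking switches and taking sections, the restriction of a profile to an arithmetic progression is again a profile.

The next lemma is an exponential decay estimate for a multiplayer XOR game. Braverman and Minzer \cite{BM} treat such games in general, and Manners \cite{Manners} used iterated Cauchy--Schwarz for related questions on linear forms. We need the dependence on the frequency, and the $2$-group allows a short direct proof.

\begin{lemma}[Fourier decay]\label{lem:xor}
There is a positive integer $Q=Q(P)$ such that every profile of length $n$ satisfies
\[
   \Bigl|\sum_j2^{-n}\binom nj\Lambda(j)e^{\mathrm i\theta j}\Bigr|
   \le\exp\bigl(-cn\sin^2(Q\theta/2)\bigr)\qquad(\theta\in\R).
\]
\end{lemma}

\begin{proof}
Let $\mathcal X=G\times\{-1,1\}$, and let $\gamma$ be its second coordinate. Let $\tau_i$ be the involution of $\mathcal X$ that exchanges $(h,-1)$ and $(hg_i^{-1},1)$. The group $\Gamma$ generated by the $\tau_i$ lies in the wreath product of $G$ with $\Z/2\Z$, so it is a $2$-group.

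For a set $\Sigma\subset\Gamma$ of involutions that reverse $\gamma$, define
\[
   \beta(\Sigma,\theta,n)=\sup\Bigl|\E_{x\in\mathcal X^n}\,e^{\mathrm i\theta\sum_l\gamma(x_l)}\prod_{\tau\in\Sigma}f_\tau(x)\Bigr|.
\]
Here $|f_\tau|\le1$, and $f_\tau$ is unchanged when $\tau$ is applied in any one coordinate. Enlarging $\Sigma$ cannot decrease $\beta$.

Attach to $(h,-1)$ the map $a\mapsto h(Va+b)$, and to $(h,1)$ the map $a\mapsto h(V'a+b')$. Then $\tau_i$ preserves the image of $a_i$. Let $f_i(x)$ indicate that the stack of the $n$ maps attached to $x$ sends $a_i$ into $A_i$. The expectation of $\prod_if_i(x)$ is $\Lambda(j)$, where $2j-n=\sum_l\gamma(x_l)$. So the sum in the lemma is at most $\beta(\{\tau_1,\ldots,\tau_s\},\theta/2,n)$ in absolute value.

To \emph{eliminate} $\tau\in\Sigma$ means to pass to
\[
   \Sigma'=(\Sigma\setminus\{\tau\})\cup\tau(\Sigma\setminus\{\tau\})\tau .
\]
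Write the integrand as $f_\tau F$. The invariance of $f_\tau$ and Cauchy--Schwarz give
\[
   |\E f_\tau F|^2\le\E_{u\in\{0,1\}^n}\E_xF(x)\overline{F(\tau^ux)}.
\]
Fixing the coordinates with $u_l=0$, we obtain
\[
   \beta(\Sigma,\theta,n)^2\le\E_u\,\beta(\Sigma',2\theta,u_1+\cdots+u_n).
\]
Thus a bound $e^{-an}$ for $(\Sigma',2\theta)$ and all $n$, where $0\le a\le1$, gives the bound $e^{-an/8}$ for $(\Sigma,\theta)$. Also $\beta(\varnothing,\theta,n)=|\cos\theta|^n\le\exp(-\frac n2\sin^2\theta)$. If enlargements and $M$ eliminations lead to the empty set, the lemma follows with $Q=2^M$.

We show that one can pass from $\Sigma_0\cup\Sigma_1$ to $\Sigma_1$ whenever $\Sigma_1$ is invariant under conjugation by $\Gamma_0=\langle\Sigma_0\rangle$. The proof is by induction on $|\Gamma_0|$. If $\Gamma_0$ is abelian, eliminate the elements of $\Sigma_0\setminus\Sigma_1$ in turn. Otherwise enlarge $\Sigma_0$ to a union of conjugacy classes of $\Gamma_0$. Maximal subgroups of a $2$-group are normal, so each class generates a proper subgroup. The induction hypothesis removes the classes one at a time.
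\end{proof}

For a profile of length $n$, write $\dep(x)=\min(x,n-x)$.

\begin{lemma}[Analytic behavior]\label{lem:analytic}
Let $\Lambda$ be a profile of length $n$, and let $0<x<n$ and $q\ge1$ be integers.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $x+Qq\le n$, then $|\Lambda(x+Qq)-\Lambda(x)|\le C\sqrt{q/\dep(x)}$.
\item Let $1\le k\le r$, and let $y_1,\ldots,y_k$ be distinct points of $x+Qq\{-r,\ldots,r\}$. If $\dep(x)\ge C_0qr^2/k$, for a suitable constant $C_0$, then
\[
   \Lambda(x)\le Cr\bigl(e^{-k}+e^{2r}\max_l\Lambda(y_l)\bigr).
\]
\item Let $0<\alpha\le1/2$ and $x,x'\in[\alpha n,(1-\alpha)n]$. Suppose that $\Lambda(x)\ge e^{-D}$, where $D\ge1$ and $n\ge D\alpha^{-C}$. Then some $y\equiv x\pmod Q$ satisfies $|y-x'|\le\alpha n$ and $\Lambda(y)\ge\exp(-D\alpha^{-C})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $m$ be an integer with $1\le m\le\dep(x)/q$. Put $b_j=4^{-m}\binom{2m}{m+Qj}$ and
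\[
   \Phi(\xi)=\sum_{|j|\le m/Q}b_j\Lambda(x+Qqj)e^{\mathrm i\xi j}.
\]
Apply Lemma~\ref{lem:xor} to the restriction of $\Lambda$ to $x+q\{-m,\ldots,m\}$. Averaging over the $Q$ frequencies $(\xi+2\pi l)/Q$ isolates one residue class, and gives $|\Phi(\xi)|\le e^{-cm\xi^2}$ for $|\xi|\le\pi$. Hence the entire function $F(z)=\frac1{2\pi}\int_{-\pi}^{\pi}\Phi(\xi)e^{-\mathrm i\xi z}\,d\xi$ satisfies
\[
   F(j)=b_j\Lambda(x+Qqj)\quad(|j|\le m/Q),\qquad |F(z)|\le e^{C|z|^2/m},
\]
and $|F'|\le C/m$ on the real line. Note that $b_0\ge c/\sqrt m$.

For (i), take $m=\lfloor\dep(x)/q\rfloor$. The claim is trivial if $m<Q$. Otherwise it follows from $|F(1)-F(0)|\le C/m$ and $|b_1-b_0|\le C/m$.

For (ii), take $m=\lfloor C_0r^2/k\rfloor\ge Qr$ and write $y_l=x+Qqj_l$. Let $\Pi$ be the polynomial of degree less than $k$ that agrees with $F$ at the $j_l$. Lagrange's formula gives
\[
   |\Pi(0)|\le\sum_{l=1}^k\frac{r^{k-1}}{(l-1)!\,(k-l)!}\,\max_{l'}|F(j_{l'})|\le e^{2r}\max_l\Lambda(y_l).
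\]
If $C_0$ is large, Hermite's remainder formula gives
\[
   |F(0)-\Pi(0)|=\Bigl|\frac1{2\pi\mathrm i}\oint_{|z|=10r}\frac{F(z)}z\prod_l\frac{-j_l}{z-j_l}\,dz\Bigr|
   \le9^{-k}e^{Cr^2/m}\le e^{-k}.
\]
Since $1/b_0\le Cr$, this proves (ii).

For (iii), suppose first that $C_1D\le R\le\dep(x)/C_1$. Apply (ii) with $k=\lceil C_2D\rceil$, $q=\lfloor R/(4Qk)\rfloor$ and $r=8k$, where $C_2$ and then $C_1$ are large constants. The $y_l$ can be taken on either prescribed side of $x$, at distances between $R/2$ and $R$. One of them has $\Lambda(y_l)\ge e^{-C_1D}$.

Move toward $x'$ by repeating this step with $R=\min(|x-x'|,\dep(x)/C_1)$, until the distance is at most $\alpha n$. Each step either halves the distance or changes $\log(x/(n-x))$ by at least a constant, always in the same direction. So there are $O(\log(1/\alpha))$ steps, and $D$ grows by a factor $\alpha^{-O(1)}$. We always have $R\ge\alpha n/C_1$, so the assumption on $n$ justifies every step.
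\end{proof}

\section{Reaching an exact scale}\label{sec:exact}

Lemma~\ref{lem:analytic} does not exclude an isolated zero of a profile. As in the forbidden intersection theorem of Frankl and R\"odl \cite{FR87}, we turn one forbidden value into many. Our device for doing so is a family of copies of $P$ that has far more distinct scales than points.

\begin{lemma}[Exact scale]\label{lem:exact}
For every $K\ge2$ there are $N\le\exp(C\log^2K)$, an isotropic $N\times d$ matrix $V$ of scale $t>0$, and a number $T\ge Kt$ with the following property. If an invariant system in $\R^N$ has $p(V)\ge1/K$, then $p(V')>0$ for some isotropic $V'$ of scale exactly $t+T$.
\end{lemma}

\begin{proof}
Take the chain of Lemma~\ref{lem:chain} with parameter $5K$. Let $K_1=K^{O(1)}$ be a multiple of $4Q$ that is sufficiently large compared with $K^2$ and $Jt_J$. With $C_3$ a large constant chosen last, put
\[
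   a=\lceil\exp(C_3\log^2K)\rceil,\qquad L=a^s,\qquad n'=K_1L,\qquad n=K_1^2L .
\]
Let $V$ be the stack of $n$ copies of $V_0$ and $n'$ copies of each of $V_1,\ldots,V_J$. It has at most $\exp(C\log^2K)$ rows, and its scale satisfies $t\le2nt_0$. Put
\[
   T=\frac n2(t_{J-1}-t_0)+\frac{\kappa n}4 .
\]
Then $T\ge Kt$ and $T\in\kappa Q\Z$. Suppose that $p(V)\ge1/K$, but that $p$ vanishes on all isotropic matrices of scale $t+T$.

\emph{Step 1: many forbidden scales.} For $0\le k<L$, let $V^{(k)}$ arise from $V$ by replacing $Qk$ copies of $V_{J-1}$ by $V_J$. Lemma~\ref{lem:analytic}(i) gives
\[
   p(V^{(k)})\ge1/K-C/\sqrt{K_1}\ge1/(2K).
\]
We position these copies as follows. Reserve $s$ groups of copies of $V_{J-1}$, the $i$th containing $Q(a-1)a^{i-1}$ copies. Let $V^*$ consist of all the other rows, and let $t^*$ be its scale. Write $k=\sum_ik_ia^{i-1}$ in base $a$. In group $i$, replace the first $Qk_ia^{i-1}$ copies by $V_J$, and translate the coordinates of that group so that the point $a_i$ is sent to zero.

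The image of $a_i$ now has the form $(w_i(k),V^*a_i)$, and $w_i(k)$ does not depend on the digit $k_i$. So these $L$ copies of $P$ have at most $sL/a$ points altogether. The random set
\[
   \{k:\ (w_i(k),V^*a_i)\in A_i\text{ for all }i\}
\]
therefore takes at most $2^{sL/a}$ values. Its expected size is at least $L/(2K)$, so its size is at least $L/(4K)$ with probability at least $1/(4K)$. Hence it equals some fixed set $S$, with $|S|\ge L/(4K)$, with probability at least $e^{-D_0}$, where $D_0=(s+1)L/a$.

The sets
\[
   A_i^*=\{z:\ (w_i(k),z)\in A_i\text{ for all }k\in S\}
\]
form an invariant system in the unreserved coordinates. Its probabilities $p^*$ satisfy $p^*(V^*)\ge e^{-D_0}$, and
\begin{equation}\label{eq:zeros}
   p^*\text{ vanishes at every scale }t^*+T-\kappa Qk\text{ with }k\in S.
\end{equation}

\emph{Step 2: moving along the chain.} For $l=0,\ldots,J-2$ in turn, consider the profile of $p^*$ for the switch $(V_l,V_{l+1})$, with all other blocks fixed. Apply Lemma~\ref{lem:analytic}(iii) with $\alpha=L/(2n)$, aiming to replace $n/2$ copies of $V_l$ by $V_{l+1}$. The number actually replaced is a multiple of $Q$ within $L$ of $n/2$. Inductively, each profile has length between $n/2$ and $2n$, and both the starting point and the target are at least $n'/2$ from its ends.

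Each application multiplies the exponent of the lower bound by $K^{O(1)}$. We make at most $J$ applications in all, and for large $C_3$ we have
\begin{equation}\label{eq:budget}
   D_0K^{O(J)}\le L/(8K).
\end{equation}
This also verifies the condition on the length in each application.

Let $\Lambda$ be the resulting profile for $(V_{J-1},V_J)$. The current number of copies of $V_J$ is $n'$. The scale gained so far is a multiple of $\kappa Q$ within $Lt_J$ of $\frac n2(t_{J-1}-t_0)$. Therefore the scale $t^*+T$ corresponds to an integer $j^*$ with
\[
   j^*\equiv n'\pmod Q,\qquad |j^*-n'-n/4|\le Lt_J\le n/8.
\]
One more application of Lemma~\ref{lem:analytic}(iii), together with \eqref{eq:budget}, gives $x\equiv j^*\pmod Q$ with
\[
   |x-j^*|\le L,\qquad \dep(x)\ge n/10,\qquad \Lambda(x)\ge e^{-L/(8K)}.
\]

\emph{Step 3: too many zeros.} By \eqref{eq:zeros}, we have $\Lambda(j^*-Qk)=0$ for all $k\in S$. Apply Lemma~\ref{lem:analytic}(ii) to these $|S|$ points, with $q=1$ and $r=2L$. This is allowed because $r^2/|S|\le16KL$. We get $\Lambda(x)\le CLe^{-L/(4K)}$, which contradicts the lower bound when $C_3$ is large.
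\end{proof}

\section{Similar copies}\label{sec:similar}

In this section $P$ need not be Ramsey. We express similar copies as matrix progressions, whose four-term case was studied by Prendiville \cite{Pren}, and run the density increment argument of \cite{LSSsz} on lattices of growing rank.

We use two results, with the terminology for nilmanifolds of \cite{LSSinv}.
\begin{enumerate}[label=(\Alph*)]
\item (\cite[Theorem 1.2]{LSSinv}) Let $u:[N]\to[-1,1]$ have $\|u\|_{U^s[N]}\ge\eta$, where $\eta\le1/3$, and put $M=\exp((\log(1/\eta))^C)$. There are a nilmanifold $\mathbf G/\Gamma$ of degree $s-1$, dimension at most $\log M$ and complexity at most $M$, a polynomial sequence $\mathbf g$, and an $M$-Lipschitz $F:\mathbf G/\Gamma\to[-1,1]$ such that $\E_xu(x)F(\mathbf g(x)\Gamma)\ge1/M$.
\item (Schmidt; see \cite[Proposition 2.2]{LSSsz}) For $1\le i\le s$ and real $\theta_1,\ldots,\theta_Z$, there is $q\in[N]$ such that every $q^i\theta_j$ is within $CZN^{-c/Z^2}$ of an integer.
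\end{enumerate}

A \emph{cube of side $H$} in $\Z^\rho$ is a set $x+q[H]^\rho$, where $q$ is a positive integer. For a bounded $u:\Z^\rho\to\R$, define
\[
   \|u\|_H=\sup\Bigl|\E_{h_1,\ldots,h_s\in[H]^\rho}\,u(y+h_1+\cdots+h_s)\prod_{j=1}^sb_j(h_1,\ldots,h_s)\Bigr|.
\]
The supremum is over $y\in\Z^\rho$ and over functions with $|b_j|\le1$ such that $b_j$ does not depend on $h_j$. Functions on $[H]^\rho$ are extended by zero.

\begin{lemma}[Dense model]\label{lem:model}
Let $0<\varepsilon\le1/3$, $0\le\alpha\le1$ and $H_0\ge2$, and suppose that
\[
   \log H\ge\exp\bigl((\rho+\log(1/\varepsilon))^C\bigr)\log H_0 .
\]
If $f:[H]^\rho\to[0,1]$ has average at most $\alpha$ on every cube of side $H_0$ in $[H]^\rho$, then there is $g:[H]^\rho\to[0,\alpha]$ with $\|f-g\|_H\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $u:[H]^\rho\to[-1,1]$ have $\|u\|_H>\varepsilon$. Read vectors as integers in base $(s+1)H$, and put $N=((s+1)H)^\rho$. This creates no new equalities $y+h_1+\cdots+h_s=x$ with $x\in[H]^\rho$, for any $y$ giving a non-zero average. The Gowers--Cauchy--Schwarz inequality in $\Z/2^sN\Z$ shows that the image of $u$ has $U^s[N]$ norm at least $\varepsilon C^{-\rho}$. By (A), we have $\E u\psi\ge1/M$ on $[H]^\rho$ for a nilsequence $\psi$ on $\Z^\rho$ with the bounds stated there, where
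\[
   M=\exp\bigl((\rho+\log(1/\varepsilon))^{O(1)}\bigr).
\]

Suppose that no $g$ exists. We use the usual separation argument; see \cite{Gowers}. By the minimax theorem, some convex combination $\Psi$ of these nilsequences has $\E(f-g)\Psi\ge1/(2M)$ for every $g:[H]^\rho\to[0,\alpha]$. The choice $g=\alpha1_{\Psi>0}$ gives $\E(f-\alpha)\Psi_+\ge1/(2M)$. By random sampling, we may replace $\Psi$ by an average of $O(M^2)$ nilsequences and retain
\[
   \E(f-\alpha)\Psi_+\ge1/(4M).
\]
We get a contradiction by covering all but a proportion $1/(10M)$ of $[H]^\rho$ by disjoint cubes of side $H_0$, on each of which every sampled nilsequence varies by at most $1/(10M)$.

First consider $M^{O(1)}$ real polynomials of degree at most $i\le s$ on a cube, parametrized by $[H']^\rho$, where $H'\ge H^{M^{-O(1)}}$. Apply (B) to their coefficients of degree $i$, obtaining $q\le\sqrt{H'}$. Pack the cube with cubes $x+q[H'']^\rho$, where $H''=\lfloor(H')^{M^{-C}}\rfloor$. The proportion missed is at most $\rho qH''/H'$. On each new cube, the part of degree $i$ of each polynomial is within $1/H''$ of a polynomial with integer coefficients. Repeat this for the lower degrees. On the final cubes, each polynomial is the sum of an integer polynomial of degree at most $i$, a constant in $[0,1)$, and an error at most $H^{-M^{-O(1)}}$.

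Now use Mal'cev coordinates adapted to the filtration $(\mathbf G_i)$. The lattice $\Gamma$ consists of the integer points. Polynomial sequences form a group, and a sequence is polynomial exactly when its coordinates in layer $i$ have degree at most $i$ for every $i$ \cite[Section 6]{GT}. For $i=1,\ldots,s-1$, apply the preceding paragraph to the layer $i$ coordinates of all the sampled sequences. Then multiply each sequence $\mathbf g$ on the right by the $\Gamma$-valued sequence whose coordinates are minus the integer polynomials in layer $i$, and zero elsewhere. This preserves $\mathbf g\Gamma$ and the earlier layers. It subtracts the integer polynomials in layer $i$, because $\mathbf G_i/\mathbf G_{i+1}$ is central in $\mathbf G/\mathbf G_{i+1}$.

After these $O(1)$ subdivisions, the cubes have side at least $H^{M^{-O(1)}}$. On each of them all coordinates lie in $[-1,2]$ and vary by at most $H^{-M^{-O(1)}}$. Passing from such coordinates to the metric costs a factor $\exp((\log M)^{O(1)})$ \cite[Appendix B]{Leng}. Finally, pack each cube with cubes of side $H_0$. The assumption on $H$ makes both the variation and the total proportion missed smaller than $1/(10M)$.
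\end{proof}

\begin{lemma}[Similarity witnesses]\label{lem:similar}
For $0<\delta\le1/3$, the set $P$ has a $(\delta,H)$-similarity witness with $H\le\exp\exp((\log(1/\delta))^C)$.
\end{lemma}

\begin{proof}
Rescale $P$ so that all its distances are at least $1$. Take anticommuting symmetric integer matrices $\calJ_1,\ldots,\calJ_d$ of order $m=2^d$ with $\calJ_l^2=I$, for instance the usual tensor products of real Pauli matrices. The matrix $\calJ(z)=\sum_lz_l\calJ_l$ satisfies $\calJ(z)^2=|z|^2I$. Hence, for $x,v\in\R^m$, the points $x+\calJ(a_i)v$ form a copy of $|v|P$.

Treat the coordinates of the $a_i$ as indeterminates. Let $\calL_D\cong\Z^{\rho_D}$ be the group of $m$-tuples of integer polynomials of degree at most $D$ in them, with the monomial basis. Then $\rho_D\le(D+1)^C$ for $D\ge1$. Let $\ev:\calL_D\to\R^m$ be evaluation at the true coordinates. Put
\[
   \Delta=\prod_{i<j}|a_i-a_j|^2,\qquad N_{ij}=\frac{\Delta}{|a_i-a_j|^2}\,\calJ(a_i-a_j).
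\]
These have degrees $e=s(s-1)$ and $e-1$. Also $\calJ(a_i-a_j)N_{ij}=\Delta I$, and the true value of $\Delta$ is at least $1$.

Call $A\subset\R^m$ \emph{free} if it contains no copy of $\lambda P$ with $\lambda\ge1$. Let $\alpha(D,H)$ be the largest proportion of $[H]^{\rho_D}$ that $\ev$ maps into a free set. The preimage of a free set under a homothety of ratio at least $1$ is free. So the same bound holds on every translate of $q\Delta[H]^{\rho_D}$, for integers $q\ge1$.

We claim that if $\alpha=\alpha(D,H_0)\ge\delta$, where $D\ge1$ and $H_0\ge2$, then
\begin{equation}\label{eq:decrement}
   \alpha(D+e,H^3)\le\Bigl(1-\frac1{4s}\Bigr)\alpha
\end{equation}
for some $H$ with $\log H\le\exp((D+\log(1/\delta))^C)\log H_0$.

Put $\rho=\rho_D$ and $\eta=c\delta^s$, with $c$ small. Take $H$ from Lemma~\ref{lem:model} with $\varepsilon=\eta(s+1)^{-\rho}$. Let $A$ be free and let $f=1_A\circ\ev$. Tile $\calL_{D+e}$ by translates of $\Delta[H]^\rho$, and apply that lemma on every tile. This gives $g:\calL_{D+e}\to[0,\alpha]$. For fixed $y$, the points $y+\Delta(h_1+\cdots+h_s)$ meet at most $(s+1)^\rho$ tiles. Hence
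\begin{equation}\label{eq:cut}
   \Bigl|\E_{h_1,\ldots,h_s\in[H]^\rho}(f-g)\bigl(y+\Delta(h_1+\cdots+h_s)\bigr)\prod_jb_j\Bigr|\le\eta
\end{equation}
for all $b_j$ as in the definition of $\|\cdot\|_H$.

Choose $v\in[H^2]^{\rho_{D+e-1}}$ and $x\in[H^3]^{\rho_{D+e}}$ uniformly, and put $x_i=x+\calJ(a_i)v$. For a fixed $i$, make the substitution
\[
   x\mapsto x+\Delta h_i-\sum_{j\ne i}\calJ(a_j)N_{ij}h_j,
   \qquad
   v\mapsto v+\sum_{j\ne i}N_{ij}h_j .
\]
The shifts have coefficients $O(H)$, so the law of $(x,v)$ changes by $O(\rho_{D+e}/H)\le\eta$ in total variation. The point $x_i$ moves by $\Delta(h_1+\cdots+h_s)$, while $x_j$ does not depend on $h_j$ for $j\ne i$. By \eqref{eq:cut}, replacing $f$ by $g$ in one position at a time gives
\[
   \E\prod_if(x_i)=\E\prod_ig(x_i)+O(\eta),\qquad \E g(x_i)=\E f(x_i)+O(\eta).
\]
The law of $x_i$ is also within $\eta$ of that of $x$.

Suppose that $\E f(x)>(1-1/(4s))\alpha$. Then $\E(\alpha-g(x_i))\le\alpha/(3s)$. By Markov's inequality, all the $g(x_i)$ are at least $\alpha/2$ with probability at least $1/3$. Therefore $\E\prod_if(x_i)\ge\frac14(\delta/2)^s$. But $A$ is free, so the product vanishes unless $|\ev(v)|<1$. Varying one constant coefficient of $v$ shows that this event has probability at most $2/H^2$. This contradiction proves \eqref{eq:decrement}.

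Starting from $D=1$ and $H_0=2$, we reach $\alpha(D,H)<\delta$ in $O(\log(1/\delta))$ steps. At that point $D=O(\log(1/\delta))$ and $\log H\le\exp((\log(1/\delta))^C)$. Let $Y=\ev([H]^{\rho_D})$, with the image of the uniform measure. It has at most $H^{\rho_D}$ points, and no subset of measure at least $\delta$ is free. Its diameter, which bounds the ratio $\lambda$, is at most $\rho_DC^DH$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
Let $Y\subset\R^m$ be the witness, where $m\le H$. Its heaviest point contains no copy of $P$, so $\delta/2>1/H$. List all similarities that map $P$ into $Y$ with ratio in $[1,H]$ as
\[
   S_j(a)=\lambda_jO_ja+b_j\qquad(1\le j\le h),
\]
where $O_j^\T O_j=I$ and $h\le H^s$. Put $K=2H^{s+2}$, and take $N,V,t,T$ from Lemma~\ref{lem:exact}. We prove the theorem with
\[
   n=h(N+m)\le\exp(C\log^2H).
\]

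Suppose that every finite non-empty $X\subset\R^n$ has a subset $X'$ of density at least $\delta$ with no congruent copy of $P$. Let $X$ run through a F\o lner net of the discrete abelian group $\R^n$, and consider the random sets $X'-x$, with $x$ uniform in $X$. Take a weak limit point of their laws on the compact space $\{0,1\}^{\R^n}$, and then apply a uniformly random coordinate permutation. We obtain a random set $A$ whose law is invariant under translations and coordinate permutations. It contains each point with probability at least $\delta$, and each fixed copy of $P$ with probability zero.

Define $\mu_j>0$ by
\begin{equation}\label{eq:mu}
   \mu_j^2T=1-h\lambda_j^2/K .
\end{equation}
Since $\mu_j^2t\le t/T\le1/K$, the matrix $K^{-1}I-\mu_j^2\lambda_j^{-2}t\,O_jO_j^\T$ has a positive semidefinite square root $B_j$. The map
\[
   E_j:\R^m\to\R^N\times\R^m,\qquad E_jy=\bigl(\mu_j\lambda_j^{-1}VO_j^\T y,\ B_jy\bigr),
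\]
satisfies $|E_jy|^2=|y|^2/K$. Put $E=(E_1,\ldots,E_h)$.

With probability at least $\delta/2$, the set $\{y\in Y:Ey\in A\}$ has measure at least $\delta/2$. So for some $j$,
\[
   \Pr\bigl(ES_j(P)\subset A\bigr)\ge\delta/(2h)\ge1/K .
\]
The linear part of $ES_j$ is isotropic of scale $h\lambda_j^2/K$, and its rows in the $j$th copy of $\R^N$ form the matrix $\mu_jV$. Let $A_i$ be the section of $A$ obtained by fixing all other coordinates as in $ES_j(a_i)$. This is an invariant system in $\R^N$ with $p(\mu_jV)\ge1/K$.

Apply Lemma~\ref{lem:exact} to the sets $\mu_j^{-1}A_i$. We get $p(\mu_jV')>0$ for an isotropic $V'$ of scale $t+T$. Together with the fixed coordinates, this gives an image of $P$ that lies in $A$ with positive probability. By \eqref{eq:mu} its scale is $h\lambda_j^2/K+\mu_j^2T=1$. So it is congruent to $P$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
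The case of a single point is trivial. Otherwise Lemma~\ref{lem:similar} gives a $(1/(2r),H)$-similarity witness with $\log H\le\exp((\log r)^C)$. Theorem~\ref{thm:transfer} gives the required set $X$ in dimension at most
\[
   \exp(C\log^2H)\le\exp\exp\bigl((\log r)^{C'}\bigr).
\]
In any $r$-coloring, some color class contains at least $|X|/r$ points of $X$.
\end{proof}

\section{Consequences and the remaining gap}

Let $\chi(\R^n,P)$ be the least number of colors in a coloring of $\R^n$ with no monochromatic congruent copy of $P$. Theorem~\ref{thm:main} shows that this number cannot tend to infinity arbitrarily slowly.

\begin{corollary}\label{cor:gap}
For every finite Euclidean set $P$ with at least two points, exactly one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The numbers $\chi(\R^n,P)$ are bounded.
\item There is $c>0$ such that $\chi(\R^n,P)\ge\exp((\log\log n)^c)$ for all large $n$.
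\end{enumerate}
\end{corollary}

\begin{proof}
Part (i) says that $P$ is not Ramsey. If $P$ is Ramsey, apply Theorem~\ref{thm:main} with $r=\lfloor\exp((\log\log n)^{1/C})\rfloor$.
\end{proof}

\begin{corollary}\label{cor:examples}
Theorem~\ref{thm:main} and Corollary~\ref{cor:gap}\textup{(ii)} hold for the vertex set of every regular polygon and regular polytope. They also hold for every subset of a finite transitive set and for every set of at most five concyclic points, provided that it has at least two points.
\end{corollary}

\begin{proof}
All these sets are Ramsey by \cite{OAI}.
\end{proof}

For regular polygons, this gives a quantitative answer to a question of R\"odl and Sales \cite[Question 5.2]{RS}, who asked for a density version of K\v{r}\'i\v{z}'s theorem.

\begin{remark}[The remaining gap]
We do not decide whether $n(P,r)=O(\log r)$ for every Ramsey set. The double exponential in Theorem~\ref{thm:main} comes entirely from Lemma~\ref{lem:similar}. Quasipolynomial bounds have recently been announced for arithmetic progressions \cite{OAIap}. Similarity witnesses of the same quality would, by Theorem~\ref{thm:transfer}, give $n(P,r)\le\exp((\log r)^C)$ for every Ramsey set. A logarithmic bound would also require a more efficient passage from similar to congruent copies.
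\end{remark}

\begin{thebibliography}{99}

\bibitem{BM} M. Braverman, D. Minzer, Parallel repetition for $k$-player XOR games, arXiv:2610.30455.

\bibitem{EGMRSS} P. Erd\H{o}s, R. L. Graham, P. Montgomery, B. L. Rothschild, J. Spencer, E. G. Straus, Euclidean Ramsey theorems I, J. Combin. Theory Ser. A 14 (1973) 341--363.

\bibitem{FPRR} P. Frankl, J. Pach, C. Reiher, V. R\"odl, Borsuk and Ramsey type questions in Euclidean space, arXiv:1702.03707.

\bibitem{FR87} P. Frankl, V. R\"odl, Forbidden intersections, Trans. Amer. Math. Soc. 300 (1987) 259--286.

\bibitem{FR90} P. Frankl, V. R\"odl, A partition property of simplices in Euclidean space, J. Amer. Math. Soc. 3 (1990) 1--7.

\bibitem{Gowers} W. T. Gowers, Decompositions, approximate structure, transference, and the Hahn--Banach theorem, Bull. Lond. Math. Soc. 42 (2010) 573--606.

\bibitem{GT} B. Green, T. Tao, The quantitative behaviour of polynomial orbits on nilmanifolds, Ann. of Math. 175 (2012) 465--540.

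\bibitem{Kriz} I. K\v{r}\'i\v{z}, Permutation groups in Euclidean Ramsey theory, Proc. Amer. Math. Soc. 112 (1991) 899--907.

\bibitem{KSZ} A. Kupavskii, A. Sagdeev, D. Zakharov, Cutting corners, arXiv:2211.17150.

\bibitem{Leng} J. Leng, Efficient equidistribution of nilsequences, arXiv:2312.10772.

\bibitem{LSSinv} J. Leng, A. Sah, M. Sawhney, Quasipolynomial bounds on the inverse theorem for the Gowers $U^{s+1}[N]$-norm, arXiv:2402.17994.

\bibitem{LSSsz} J. Leng, A. Sah, M. Sawhney, Improved bounds for Szemer\'edi's theorem, arXiv:2402.17995.

\bibitem{Manners} F. Manners, True complexity and iterated Cauchy--Schwarz, arXiv:2109.05731.

\bibitem{Mao} Y. Mao, Diameter-Ramsey triangles below the $135^\circ$ threshold, arXiv:2604.22090.

\bibitem{OAI} OpenAI, A classification of finite Euclidean Ramsey configurations, preprint, 2026, \url{https://github.com/openai/math}.

\bibitem{OAIap} OpenAI, Quasipolynomial bounds for arithmetic progressions, preprint, 2026.

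\bibitem{Pal} D. P\'alv\"olgyi, A cyclic non-Ramsey heptagon, arXiv:2609.23327.

\bibitem{Pren} S. Prendiville, Matrix progressions in multidimensional sets of integers, Mathematika 61 (2015) 14--48.

\bibitem{RS} V. R\"odl, M. Sales, Nowhere dense Ramsey sets, arXiv:2402.17137.

\end{thebibliography}

\end{document}
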